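\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\osc}{\mathop{\mathrm{osc}}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Xr}{X^{\circ}}
\newcommand{\Br}{B^{\circ}}
\newcommand{\owp}{\omega_{WP}}

\begin{document}

\begin{center}
{\bf\large CANONICAL CURRENTS AND COLLAPSING RICCI-FLAT METRICS}
\end{center}
\begin{center}
Claude\\
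Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\alpha$ be a nef class on a Calabi-Yau manifold. Tosatti asked whether the Ricci-flat metrics in $\alpha+t[\omega]$ converge as $t\to0$ to a current which is independent of the K\"ahler class $[\omega]$. We prove this, and identify the limit, when $\alpha$ is rigid along the fibres of a fibration and the numerical dimension is additive. We deduce that the Kawamata-Morrison cone conjecture, together with log abundance, gives a positive answer for all nef real divisor classes in every dimension.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

Let $X$ be an $n$-dimensional Calabi-Yau manifold, that is, a connected compact K\"ahler manifold with $c_1(X)=0$ in real cohomology. By Yau's theorem \cite{Ya}, every K\"ahler class on $X$ contains exactly one Ricci-flat metric. After normalization these metrics all have the same volume form, a probability measure which we denote by $\mu$. Much work has been devoted to their behavior near the boundary of the K\"ahler cone. If the limiting class is big, the metrics converge to a canonical current, smoothly outside a subvariety (cf. \cite{To1, BEGZ, CT}). If it is not big, the volume collapses, and Filip and Tosatti \cite{FT} found that the limit can depend on the way in which the class is approached.

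One therefore approaches the boundary along straight lines. Let $\alpha\in H^{1,1}(X,\mathbf R)$ be nef with $\alpha^n=0$, and let $\omega$ be a K\"ahler form. For $t>0$ let $\omega_t$ be the Ricci-flat metric in $\alpha+t[\omega]$, so that
\begin{equation}\label{cy}
\omega_t^n=V_t\,\mu,\qquad V_t=(\alpha+t[\omega])^n.
\end{equation}
Tosatti asks the following in \cite[Question 3.2 (a), (b)]{To3}.

\medskip
\noindent{\it Do the metrics $\omega_t$ converge as currents when $t\to 0$? Is the limit independent of $[\omega]$?}
\medskip

There are two basic cases in which the answer is known. The first is that of a semi-ample class, the pullback of a K\"ahler class $\beta$ by a fibre space $f:X\to B$ with $\dim B=k$. After the work of Gross and Wilson \cite{GW} on elliptic K3 surfaces, Tosatti \cite{To2} proved that $\omega_t\to f^*\omega_B$. Here $\omega_B\in\beta$ is the canonical metric of Song and Tian \cite{ST}, which satisfies
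\begin{equation}\label{base}
\omega_B^k=(\beta^k)\, f_*\mu,\qquad \ric(\omega_B)=\owp
\end{equation}
away from the singular fibres, $\owp$ being the Weil-Petersson form. The convergence is smooth there by Hein and Tosatti \cite{HT}.

The second case is that of a {\it rigid} class, a class containing exactly one closed positive current. Convergence then follows from compactness. Rigid classes come from automorphisms of positive entropy \cite{Ca, DS}, and many irrational boundary classes on K3 surfaces and hyperk\"ahler manifolds are rigid \cite{FT, SSV, FO}.

In this paper we treat the classes in which the two phenomena are mixed. By a {\it fibration} of $X$ we mean a proper holomorphic submersion $f:\Xr\to\Br$ with connected fibres $X_b$, from a non-empty Zariski open set of $X$ onto a complex manifold of dimension $k$, where $0<k<n$. We write $\nd(\alpha)=\max\{p:\alpha^p\neq0\}$ for the numerical dimension of a nef class, and $\gamma_{\ac}$ for the absolutely continuous part of a positive current $\gamma$.

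\bigskip

\noindent{\bf Theorem A~} {\it Let $\alpha$ be a nef class on a Calabi-Yau manifold $X$ and let $f:\Xr\to\Br$ be a fibration. Assume that
\begin{enumerate}
\item[(i)] $\alpha|_{X_b}$ is rigid for almost every $b\in\Br$,
\item[(ii)] either $k=1$ or $\nd(\alpha)\geq k+\nd(\alpha|_{X_b})$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item For every closed positive current $T\in\alpha$ there is a largest closed real $(1,1)$-current $\gamma_T$ on $\Br$ with $f^*\gamma_T\leq T$. It is positive, and $T-f^*\gamma_T$ does not depend on $T$ as a current on $\Xr$.

\item The number $c=\sup_T\int_{\Br}(\gamma_T)_{\ac}^k$ is finite, and there is exactly one closed positive current $\eta\in\alpha$ with
\begin{equation}\label{can}
(\gamma_\eta)_{\ac}^k=c\,f_*\mu .
\end{equation}

\item For every K\"ahler form $\omega$, the Ricci-flat metrics $\omega_t\in\alpha+t[\omega]$ converge to $\eta$ as currents on $X$ when $t\to0$.
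\end{enumerate}}

\bigskip

The proof shows that (i) implies $\nd(\alpha)\leq k+\nd(\alpha|_{X_b})$, so the second alternative in (ii) says that the numerical dimension is additive. A semi-ample class satisfies (i) and (ii), with $\alpha|_{X_b}=0$. In general $X$ need not be projective, and nothing is assumed about the singular fibres or about the regularity of the currents in $\alpha$.

Our second result says that, for divisor classes, the standard conjectures leave no other possibility. Let $X$ be projective and let $N^1(X)_{\mathbf R}\subset H^{1,1}(X,\mathbf R)$ be the span of the divisor classes. Consider the condition

\medskip
\noindent{\bf (C)} {\it There are finitely many semi-ample line bundles $N_1,\dots,N_r$ such that every ample class in $N^1(X)_{\mathbf R}$ has the form $g^*(\sum_j a_jN_j)$ with $g\in\Aut(X)$ and $a_j\geq0$.}
\medskip

\noindent The cone conjecture of Morrison and Kawamata (cf. \cite{Mo, Ka, LOP}) predicts this with nef and effective $N_j$. Such line bundles are semi-ample by log abundance, which is proved in \cite{KMM} in dimension three and is the main theorem of the recent preprint \cite{OA1} in all dimensions.

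\bigskip

\noindent{\bf Theorem B~} {\it Let $X$ be a projective Calabi-Yau manifold satisfying (C), and let $\alpha\in N^1(X)_{\mathbf R}$ be nef with $\alpha^n=0$. Then there is an algebraic fibre space $f:X\to B$, where $B$ may be a point, such that
$$\alpha=f^*\beta+\alpha_0$$
with $\beta$ an ample real class on $B$ and $\alpha_0$ a rigid nef class on $X$. For every K\"ahler form $\omega$,
$$\omega_t\longrightarrow f^*\omega_B+S_0$$
as currents, where $\omega_B\in\beta$ is the solution of (\ref{base}) and $S_0$ is the positive current in $\alpha_0$.}

\bigskip

If $h^{2,0}(X)=0$, for instance if $X$ has holonomy $SU(n)$ with $n\geq3$, then every nef class lies in $N^1(X)_{\mathbf R}$. For these manifolds Theorem B reduces both questions to (C). We stress that we do not answer them unconditionally for every nef class: Theorem A is unconditional, but (C) is open in general. Section 5.2 contains an unconditional application and describes what remains.

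The proofs in the semi-ample case rest on a smooth semi-positive reference form and on uniform bounds for the potentials. Neither is available under the assumptions of Theorem A, and the metrics on the fibres degenerate even after rescaling. We use instead an inequality of Braun, Choi and Schumacher \cite{BCS}, by which the negativity of the semi-flat form is controlled by $\owp$ times the square of the diameter of the fibre. Rigid fibres shrink to points, so the semi-flat forms become positive in the limit. This gives the currents $\gamma_T$, and shows that every limit of $\omega_t$ is a subsolution of (\ref{can}). On the other hand, rigid nef classes on Calabi-Yau manifolds have no Lelong numbers, and this yields a sharp upper bound for the volume of every $\gamma_T$. The two estimates leave room for only one current.

Rigid classes are studied in Section 3. Theorem A is proved in Section 4 and Theorem B in Section 5.


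\section{Preliminaries}

\subsection{Rigid classes}

Let $Y$ be a Calabi-Yau manifold with Ricci-flat probability measure $\mu$. The following invariant is introduced in \cite{SSV}.

\begin{definition}
Let $\theta$ be a smooth form representing a pseudoeffective class $\xi$ on $Y$. We set
$$\delta(\xi)=\sup\int_Y|\varphi-\varphi'|\,d\mu,$$
where $\varphi$ and $\varphi'$ run over the $\theta$-plurisubharmonic functions of $\mu$-mean zero.
\end{definition}

This number does not depend on $\theta$ and is invariant under isomorphisms. It vanishes exactly when $\xi$ is rigid, and $\delta(\xi)\leq\delta(\xi+[\omega])$ for every K\"ahler form $\omega$. For any constant $A$, the $A\omega$-plurisubharmonic functions of mean zero form a compact subset of $L^1(Y)$. Hence we have the following.

\begin{lemma}\label{compact}
Suppose that $[\theta]$ is rigid. As $t\to0$, the $(\theta+t\omega)$-plurisubharmonic functions of mean zero converge in $L^1$, uniformly in the choice of the function, to the $\theta$-plurisubharmonic function of mean zero. In particular $\delta([\theta+t\omega])\to0$.
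\end{lemma}

Now let $f:\Xr\to\Br$ be a fibration of a Calabi-Yau manifold $(X,\omega)$, and let $\mu_b$ be the Ricci-flat probability measure of $X_b$. For a compact set $K\subset\Br$, Green's formula on the fibres gives a constant $C_K$ such that
\begin{equation}\label{l1}
\int_{X_b}|\varphi|\,d\mu_b\leq C_KA
\end{equation}
for all $b\in K$, $A>0$ and all $A\omega$-plurisubharmonic functions $\varphi$ on $X_b$ of $\mu_b$-mean zero.

\subsection{Closed positive currents}

We refer to \cite{De2} for Lelong numbers and for the Skoda-El Mir extension theorem. We also need Demailly's regularization \cite[Theorem 1.1]{De1} and Boucksom's volume inequality \cite{Bo}.

\begin{theorem}\label{currents}
Let $P$ be a closed positive $(1,1)$-current on an $n$-dimensional compact K\"ahler manifold $(X,\omega)$.
\begin{enumerate}
\item For every $t>0$ there is a closed current $P'\geq-t\omega$ in the class of $P$ which is smooth outside an analytic set $Z$, and $P$ has positive Lelong number at every point of $Z$.
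\item If the class of $P$ is K\"ahler, then $\int_XP_{\ac}^n\leq[P]^n$.
\end{enumerate}
\end{theorem}

\subsection{K\"ahler metrics with Ricci curvature bounded below}

\begin{theorem}\label{ricci}
Let $(Y,\sigma)$ be a compact K\"ahler manifold of dimension $\ell$ and diameter $D$, with $\ric(\sigma)\geq-\Lambda D^{-2}\sigma$. Let $\nu=\sigma^\ell/\int_Y\sigma^\ell$. There is $C=C(\ell,\Lambda)$ with the following properties.
\begin{enumerate}
\item Every ball of radius $D/4$ has $\nu$-measure at least $1/C$.
\item If $u$ is smooth and $\Delta_\sigma u\geq-a$ for a constant $a\geq0$, then $\sup u\leq\int u\,d\nu+CaD^2$.
\item If $u$ is smooth, $\sigma+\ddbar u>0$ and $(\sigma+\ddbar u)^\ell\leq A\sigma^\ell$, then $\osc u\leq C(\ell,\Lambda,A)D^2$.
\end{enumerate}
\end{theorem}

The first statement follows from the Bishop-Gromov inequality, and the second from the lower bound for the Green function in \cite{BM}. The third is Yau's $C^0$-estimate by Moser iteration (cf. \cite{Ya, Ti}). That estimate involves $\sigma$ only through the Sobolev and Poincar\'e constants for the measure $\nu$, which are controlled by $\ell$, $\Lambda$ and $D$ (cf. \cite{Ga}). The factor $D^2$ comes from scaling.


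\section{Rigid classes on Calabi-Yau manifolds}

\subsection{Diameter estimates}

As in \cite{FGS}, we detect the diameter by solving an auxiliary Monge-Amp\`ere equation.

\begin{lemma}\label{detect}
In the situation of Theorem \ref{ricci}, there is a smooth function $u$ with $\sigma+\ddbar u>0$ such that
$$\osc u\leq CD^2,\qquad \inf_{a\in\mathbf R}\int_Y|u-a|\,d\nu\geq D^2/C,$$
where $C=C(\ell,\Lambda)$.
\end{lemma}

\begin{proof}
By scaling we may assume that $D=1$. Choose points $p$, $q$ at distance $1$. Smoothing the distance from $p$ and subtracting the mean, we obtain a smooth function $w$ with $\int w\,d\nu=0$, $|w|\leq2$ and $\ii\partial w\wedge\dbar w\leq C\sigma$, whose values on $B(q,1/4)$ exceed its values on $B(p,1/4)$ by at least $1/4$. By Theorem \ref{ricci}(1), $\int w^2d\nu\geq1/C$.

Let $\sigma_u=\sigma+\ddbar u$ be the K\"ahler form with
$$\sigma_u^\ell=(1+w/4)\,\sigma^\ell,\qquad\int_Y u\,d\nu=0.$$
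Then $\osc u\leq C$ by Theorem \ref{ricci}(3). Put $\Theta=\sum_{j=0}^{\ell-1}\sigma_u^j\wedge\sigma^{\ell-1-j}/\int_Y\sigma^\ell$, so that $\ddbar u\wedge\Theta=\frac14 w\,\nu$ and $\int\sigma\wedge\Theta=\ell$. Integration by parts and the Cauchy-Schwarz inequality give
$$\Big(\frac14\int w^2d\nu\Big)^2\leq\int\ii\partial w\wedge\dbar w\wedge\Theta\cdot\int\ii\partial u\wedge\dbar u\wedge\Theta
\leq C\,\Big|\int uw\,d\nu\Big|\leq 2C\int|u|\,d\nu.$$
Since $u$ has mean zero, $\int|u|\,d\nu\leq2\int|u-a|\,d\nu$ for every constant $a$.
\end{proof}

For a Ricci-flat metric we have $\Lambda=0$ and $\nu=\mu$, which gives the next statement.

\begin{corollary}\label{diam}
The Ricci-flat metric in a K\"ahler class $\xi$ on an $\ell$-dimensional Calabi-Yau manifold satisfies $\diam^2\leq C(\ell)\,\delta(\xi)$.
\end{corollary}

Thus the metrics collapse to a point at a rigid class. In the other direction, Fu and Ouyang \cite{FO} show that collapse to a point implies rigidity.

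\subsection{Vanishing of Lelong numbers}

The following fact is known for the rigid classes of \cite{Ca} and for the strongly irrational classes of \cite{SSV}. For minimal metrics on nef rational adjoint divisors, see \cite{OA2}.

\begin{proposition}\label{lelong}
Let $\xi$ be a rigid nef class on an $\ell$-dimensional Calabi-Yau manifold $Y$. Then all Lelong numbers of the positive current in $\xi$ vanish.
\end{proposition}

\begin{proof}
Write this current as $\theta+\ddbar\varphi$ with $\theta$ smooth. It suffices to prove that $e^{-\Lambda\varphi}$ is integrable for every $\Lambda>0$. Fix $\Lambda$; the constants $C$ below depend only on $\ell$ and $\Lambda$.

Let $\theta_t=\theta+t\omega$ for a K\"ahler form $\omega$, let $\theta_t+\ddbar\varphi_t$ be the Ricci-flat metric in its class, and let $\delta_t=\delta([\theta_t])$. For every smooth $\theta_t$-plurisubharmonic function $\chi$, the theorem of Aubin and Yau \cite{Au, Ya} gives a unique smooth $\psi$ with
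$$\sigma=\theta_t+\ddbar\psi>0,\qquad \nu:=\frac{\sigma^\ell}{\int_Y\sigma^\ell}=e^F\mu,\qquad F=\Lambda(\psi-\chi).$$
Since $\mu$ is Ricci-flat, $\ric(\sigma)=-\ddbar F\geq-\Lambda\sigma$.

\medskip
\noindent{\it Step 1.} {\bf Entropy estimate}

\medskip
\noindent Suppose that $\diam(Y,\sigma)\leq1$. As $\Delta_\sigma(-F)\geq-\ell\Lambda$, Theorem \ref{ricci}(2) gives
$$\sup(-F)+\int_YF\,d\nu\leq C.$$
The first term is non-negative because $\int e^Fd\mu=1$, and the second by Jensen's inequality. Therefore
\begin{equation}\label{entropy}
F\geq-C,\qquad\int_YF\,d\nu\leq C.
\end{equation}

\medskip
\noindent{\it Step 2.} {\bf Diameter estimate}

\medskip
\noindent We claim that if $t$ is small enough, then $\diam(Y,\sigma)<1$ for every $\chi$. Suppose first that the diameter equals $1$. Let $u$ be given by Lemma \ref{detect} and let $a=\int u\,d\mu$. Then $|u-a|\leq C$ and $\int|u-a|\,d\mu\leq\delta_t$. By (\ref{entropy}), $\nu(F>L)\leq C/L$ for every $L>0$. Hence
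$$\frac1C\leq\int_Y|u-a|\,d\nu\leq e^L\delta_t+\frac CL.$$
Fix $L$ large. Since $\delta_t\to0$ by Lemma \ref{compact}, this is impossible for small $t$, whatever $\chi$ is.

For $\chi=\varphi_t$ we have $\psi=\varphi_t$, and the diameter is less than $1$ for small $t$ by Corollary \ref{diam}. Any other $\chi$ is joined to $\varphi_t$ by a segment, along which $\sigma$ varies smoothly by the implicit function theorem. The diameter never takes the value $1$ on this segment, and the claim follows.

\medskip
\noindent{\it Step 3.} {\bf Integrability}

\medskip
\noindent Fix such a $t$. By (\ref{entropy}), $\mu\leq e^C\nu$, so Theorem \ref{ricci}(3) gives $\osc(\varphi_t-\psi)\leq C$. Also $\psi\geq\chi-C$, and so
$$\inf(\psi-\varphi_t)\geq\sup(\chi-\varphi_t)-C.$$
Inserting this in $\int e^{\Lambda(\psi-\chi)}d\mu=1$, we obtain
$$\int_Ye^{-\Lambda(\chi-\varphi_t)}d\mu\leq Ce^{-\Lambda\sup(\chi-\varphi_t)}.$$
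The class $[\theta_t]$ is K\"ahler, so $\varphi$ is a decreasing limit of smooth $\theta_t$-plurisubharmonic functions $\chi$ (cf. \cite{De1, BK}). By monotone convergence $e^{-\Lambda\varphi}$ is integrable.
\end{proof}


\section{Canonical currents for fibrewise rigid classes}

Throughout this section $X$, $\alpha$ and $f$ are as in Theorem A, and (i) is assumed. Condition (ii) is used only at the end. Let $\ell=n-k$. We fix a smooth form $\theta\in\alpha$ and a K\"ahler form $\omega$. For $0<t\leq1$ we put
\begin{equation}\label{ct}
\theta_t=\theta+t\omega,\qquad W_t=\int_{X_b}\theta_t^\ell,\qquad c_t=\frac{V_t}{\binom nk W_t}.
\end{equation}

\subsection{Semi-flat forms}

The pushforward $m=f_*\mu$ is a smooth volume form of mass $1$ on $\Br$, and $\mu=\mu_b\otimes m$. As in \cite{ST}, the Weil-Petersson form is
$$\owp=-\ddbar\log m.$$
In holomorphic coordinates adapted to $f$, the logarithm of the density of $\mu$ is pluriharmonic. Hence the density of $\mu_b$, as a function of all the coordinates, satisfies
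\begin{equation}\label{wp}
\ddbar\log\mu_b=f^*\owp.
\end{equation}
For $\varphi\in L^1_{loc}(\Xr)$ we write $\overline\varphi(b)=\int_{X_b}\varphi\,d\mu_b$.

By Yau's theorem and the implicit function theorem, there is a unique smooth function $\rho_t$ on $\Xr$ with $\overline{\rho_t}=0$ such that $\theta_t+\ddbar\rho_t$ restricts to a Ricci-flat metric on every fibre. Define smooth closed $(1,1)$-forms on $\Br$ and on $\Xr$ by
\begin{equation}\label{tau}
\kappa_t=\frac{f_*(\theta_t+\ddbar\rho_t)^{\ell+1}}{(\ell+1)W_t},\qquad\tau_t=\theta_t+\ddbar\rho_t-f^*\kappa_t.
\end{equation}
Then $\tau_t^\ell|_{X_b}=W_t\mu_b$ and $f_*\tau_t^{\ell+1}=0$. For $v\in T^{1,0}_b\Br$, let $v^h$ be the lift of $v$ along $X_b$ which is $\tau_t$-orthogonal to the fibre.

The next lemma is due to Braun, Choi and Schumacher \cite{BCS} and is based on a computation of Schumacher \cite{Sc}. We include the short proof.

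\begin{lemma}\label{semiflat}
We have $\owp\geq0$ and
$$\hat\tau_t:=\tau_t+f^*(\epsilon_t\,\owp)\geq0,$$
where $\epsilon_t$ is the continuous function $\epsilon_t(b)=C(\ell)\,\diam(X_b,\tau_t)^2$.
\end{lemma}

\begin{proof}
Fix $v\in T^{1,0}_b\Br$ and let $h=\tau_t(v^h,\overline{v^h})$, a function on $X_b$. We must show that $h\geq-\epsilon_t(b)\,\owp(v,\bar v)$. Restrict the family to a disc with coordinate $s$ centered at $b$, such that $v=\partial/\partial s$. Along $X_b$ we have $\tau_t^{\ell+1}=(\ell+1)h\,\tau_t^\ell\wedge\ii ds\wedge d\bar s$, so $\int h\,d\mu_b=0$.

Let $(z,s)$ be coordinates centered at a point $x\in X_b$, let $\Phi$ be a local potential of $\tau_t$, and let $g_{p\bar q}=\Phi_{p\bar q}$ be the metric on the fibres. Then
$$h=\Phi_{s\bar s}-g^{\bar qp}\Phi_{s\bar q}\Phi_{p\bar s}.$$
After a linear change of $z$, followed by a change $z\mapsto z+s(a+Az)$ with a constant vector $a$ and a constant matrix $A$, we may assume that $g_{p\bar q}=\delta_{pq}$ and $\Phi_{s\bar q}=\Phi_{sp\bar q}=0$ at $x$. Using (\ref{wp}), we find at $x$
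$$\Delta h=\sum_p\Phi_{s\bar sp\bar p}-\sum_{p,q}|\Phi_{s\bar p\bar q}|^2\leq(\log\det g)_{s\bar s}=\owp(v,\bar v).$$
Integration over $X_b$ shows that $\owp(v,\bar v)\geq0$. The lemma follows from Theorem \ref{ricci}(2) applied to $-h$ on the Ricci-flat manifold $X_b$.
\end{proof}

\begin{lemma}\label{push}
Let $\varphi\in L^1_{loc}(\Xr)$ and let $\lambda$ be a closed real $(1,1)$-current on $\Br$. Suppose that $P=\theta_t+\ddbar\varphi-f^*\lambda$ is positive. Then
$$Q:=\kappa_t+\ddbar\overline\varphi-\lambda+\ell\epsilon_t\,\owp\geq0.$$
If $\varphi$ and $\lambda$ are smooth, then $Q(v,\bar v)\geq\int_{X_b}P(v^h,\overline{v^h})\,d\mu_b$ for all $v\in T_b^{1,0}\Br$.
\end{lemma}

\begin{proof}
Write $P=\tau_t+f^*(\kappa_t-\lambda)+\ddbar(\varphi-\rho_t)$. Since $\tau_t$ is closed and $f_*$ commutes with $\partial\dbar$,
$$f_*(P\wedge\tau_t^\ell)=W_t(\kappa_t-\lambda+\ddbar\overline\varphi),\qquad f_*(P\wedge\tau_t^{\ell-1})=W_t.$$
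The products of $P$ with lower powers of $\tau_t$ push forward to zero for reasons of degree. As $P$ has measure coefficients, it can be multiplied by the continuous form $\hat\tau_t^\ell$, and we get
$$W_tQ=f_*(P\wedge\hat\tau_t^\ell)\geq0.$$
In the smooth case, restrict to a disc as in the previous proof. Along $X_b$,
$$P\wedge\hat\tau_t^\ell=\Big(P(v^h,\overline{v^h})+\hat\tau_t(v^h,\overline{v^h})\,\tr_{\tau_t}(P|_{X_b})\Big)\,\tau_t^\ell\wedge\ii ds\wedge d\bar s.$$
The second term in the bracket is non-negative, which proves the last assertion.
\end{proof}

\subsection{Decomposition of positive currents}

Let $\varphi$ be a $\theta$-plurisubharmonic function on $X$. For almost every $b$ its restriction to $X_b$ is not identically $-\infty$, and so it is a potential of the only positive current in $\alpha|_{X_b}$. Hence
\begin{equation}\label{rho}
\rho=\varphi-f^*\overline\varphi\in L^1_{loc}(\Xr)
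\end{equation}
does not depend on $\varphi$.

\begin{lemma}\label{small}
As $t\to0$, $\rho_t\to\rho$ in $L^1_{loc}(\Xr)$ and $\epsilon_t\to0$ in $L^1_{loc}(\Br)$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact} and Corollary \ref{diam}, the functions $\int_{X_b}|\rho_t-\rho|\,d\mu_b$ and $\epsilon_t(b)$ tend to zero for almost every $b$. By (\ref{l1}) and Corollary \ref{diam} they are bounded on compact subsets of $\Br$, uniformly in $t$. Now apply dominated convergence.
\end{proof}

\begin{proposition}\label{kappa}
Among the closed real $(1,1)$-currents $\lambda$ on $\Br$ which satisfy
\begin{equation}\label{adm}
\theta+\ddbar\rho-f^*\lambda\geq0
\end{equation}
there is a largest one, $\kappa$. Moreover $\kappa_t\to\kappa$ as currents.
\end{proposition}

\begin{proof}
If $\lambda$ satisfies (\ref{adm}), we add $t\omega$ and apply Lemma \ref{push}. Since $\overline\rho=0$, this gives
\begin{equation}\label{lower}
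\kappa_t-\lambda+\ell\epsilon_t\,\owp\geq0.
\end{equation}
On the other hand, Lemma \ref{semiflat} says that
\begin{equation}\label{upper}
f^*\kappa_t\leq\theta_t+\ddbar\rho_t+f^*(\epsilon_t\,\owp),
\end{equation}
and the right hand side converges to $\theta+\ddbar\rho$ by Lemma \ref{small}.

There is at least one solution of (\ref{adm}), namely $\lambda=-\ddbar\overline\varphi$ with $\varphi$ as in (\ref{rho}). For this $\lambda$, the positive currents (\ref{lower}) have locally bounded mass as $t\to0$, by (\ref{upper}). Thus every sequence $t_i\to0$ has a subsequence along which $\kappa_t$ converges to a closed current $\kappa$. It satisfies (\ref{adm}) by (\ref{upper}), and it dominates every solution of (\ref{adm}) by (\ref{lower}). These two properties determine $\kappa$, so the whole family converges.
\end{proof}

Let $T=\theta+\ddbar\varphi$ be a closed positive current in $\alpha$. By (\ref{rho}), a closed current $\gamma$ satisfies $f^*\gamma\leq T$ if and only if $\gamma-\ddbar\overline\varphi$ satisfies (\ref{adm}). Hence the largest such $\gamma$ exists and is given by
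\begin{equation}\label{gamma}
\gamma_T=\kappa+\ddbar\overline\varphi.
\end{equation}
It is positive, since $\gamma=0$ is a competitor. Finally $T-f^*\gamma_T=\theta+\ddbar\rho-f^*\kappa$ is independent of $T$. This proves the first assertion of Theorem A. Note that the definition of $\gamma_T$ does not involve $\omega$.

\subsection{Volume estimates}

\begin{proposition}\label{mass}
For every closed positive current $T\in\alpha$ and every $t$,
$$\int_{\Br}(\gamma_T)_{\ac}^k\leq c_t.$$
\end{proposition}

\begin{proof}
We have $0\leq f^*\gamma_T\leq T$ on $\Xr$. By the Skoda-El Mir theorem, the extension $G$ of $f^*\gamma_T$ by zero is closed on $X$. So $S=T-G$ is a closed positive current on $X$.

Over a ball $U\subset\Br$ the current $G$ is $\partial\dbar$-exact, so $S=\theta+\ddbar\chi$ on $f^{-1}(U)$ for a $\theta$-plurisubharmonic function $\chi$. Choose $b_0\in U$ such that $\alpha|_{X_{b_0}}$ is rigid and $\chi|_{X_{b_0}}\not\equiv-\infty$. By Proposition \ref{lelong}, $\chi|_{X_{b_0}}$ has no Lelong numbers. Lelong numbers do not decrease under restriction, so $S$ has zero Lelong number at every point of $X_{b_0}$.

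By Theorem \ref{currents}(1), there is $S'\geq-t\omega$ in the class of $S$ which is smooth outside an analytic set $Z$ disjoint from $X_{b_0}$. Since $f$ is proper, $f(Z\cap\Xr)$ is a proper analytic subset of $\Br$. For $b$ outside this subset, $S'+t\omega$ is smooth near $X_b$ and
$$\int_{X_b}(S'+t\omega)^\ell=W_t,$$
because $G$ is exact near $X_b$. The positive current $P=S'+t\omega+G$ lies in $\alpha+t[\omega]$. By Theorem \ref{currents}(2) and Fubini's theorem,
$$V_t\geq\int_XP_{\ac}^n\geq\binom nk\int_{\Xr\setminus Z}(S'+t\omega)^\ell\wedge f^*(\gamma_T)_{\ac}^k=\binom nkW_t\int_{\Br}(\gamma_T)_{\ac}^k.$$
\end{proof}

\begin{proposition}\label{sub}
The limit $c_0=\lim_{t\to0}c_t$ exists and is finite. If $\omega_{t_i}\to T$ for a sequence $t_i\to0$, then
$$(\gamma_T)_{\ac}^k\geq c_0\,m.$$
\end{proposition}

\begin{proof}
Since $c_t$ is a quotient of two polynomials, it has a limit $c_0\in[0,\infty]$. Write $\omega_t=\theta_t+\ddbar\varphi_t$ with $\int\varphi_t\,d\mu=0$, and let
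$$Q_t=\kappa_t+\ddbar\overline{\varphi_t}+\ell\epsilon_t\,\owp.$$
If $\omega_{t_i}\to T$, then $\varphi_{t_i}$ converges in $L^1(X)$ to a potential of $T$. By Lemma \ref{small}, Proposition \ref{kappa} and (\ref{gamma}), $Q_{t_i}\to\gamma_T$.

For $x\in X_b$ let $H_x$ be the positive $(1,1)$-form on $T_b\Br$ given by the quotient metric,
$$H_x(v,\bar v)=\min\{\omega_t(\zeta,\bar\zeta):\ \zeta\in T_x^{1,0}X,\ df(\zeta)=v\}.$$
Lemma \ref{push} gives $Q_t(b)\geq\int_{X_b}H_x\,d\mu_b(x)$. Write $(\omega_t|_{X_b})^\ell=r\,W_t\mu_b$, so that $r>0$ and $\int r\,d\mu_b=1$. At $x$ we have $\omega_t^n=\binom nk\omega_t^\ell\wedge f^*H_x^k$. Therefore (\ref{cy}) becomes
$$H_x^k=\frac{c_t\,m}{r(x)}.$$

Let $a$ be a K\"ahler form with constant coefficients on a coordinate ball of $\Br$. The inequality of arithmetic and geometric means, followed by Jensen's inequality, gives
\begin{equation}\label{amgm}
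\frac{Q_t\wedge a^{k-1}}{a^k}\geq\Big(\frac{c_t\,m}{a^k}\Big)^{1/k}\int_{X_b}r^{-1/k}d\mu_b\geq\Big(\frac{c_t\,m}{a^k}\Big)^{1/k}.
\end{equation}
Convergent sequences $\omega_{t_i}$ exist by compactness, and along them the left hand side converges as a distribution. Hence $c_0<\infty$. We pass to the limit and take absolutely continuous parts. For almost every $b$ this gives
$$\frac{(\gamma_T)_{\ac}\wedge a^{k-1}}{a^k}\geq\Big(\frac{c_0\,m}{a^k}\Big)^{1/k}$$
for all $a$ in a countable dense set, and so for all $a$. For a semi-positive hermitian matrix $M$ of size $k$, the infimum of $\frac1k\tr(AM)$ over positive $A$ with $\det A=1$ is $(\det M)^{1/k}$. The proposition follows.
\end{proof}

\subsection{Uniqueness and convergence}

Since $m$ has mass $1$, Propositions \ref{mass} and \ref{sub} show that
\begin{equation}\label{c}
c=\sup_T\int_{\Br}(\gamma_T)_{\ac}^k=\lim_{t\to0}c_t<\infty,
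\end{equation}
and that every limit of $\omega_t$ as $t\to 0$ solves (\ref{can}). The polynomials $V_t$ and $W_t$ vanish at $t=0$ to the orders $n-\nd(\alpha)$ and $\ell-\nd(\alpha|_{X_b})$. Hence $\nd(\alpha)\leq k+\nd(\alpha|_{X_b})$, with equality if and only if $c>0$. So condition (ii) means that $k=1$ or $c>0$.

\begin{proposition}\label{unique}
Assume (ii). Then there is at most one closed positive current $T\in\alpha$ with $(\gamma_T)_{\ac}^k\geq c\,m$.
\end{proposition}

\begin{proof}
Let $T=\theta+\ddbar\varphi$ and $T'=\theta+\ddbar\varphi'$ be two such currents. By (\ref{rho}), $\varphi'-\varphi=f^*w$ almost everywhere, where $w=\overline{\varphi'}-\overline\varphi$. The function
$$\varphi''=\log(e^\varphi+e^{\varphi'})=\varphi+f^*\log(1+e^w)$$
is $\theta$-plurisubharmonic on $X$. Let $T''=\theta+\ddbar\varphi''$.

Locally on $\Br$, write $\gamma_T=\ddbar p$ with $p$ plurisubharmonic. By (\ref{gamma}), $p'=p+w$ is a potential of $\gamma_{T'}$ and $\log(e^p+e^{p'})$ is a potential of $\gamma_{T''}$. In particular $w$ is locally a difference of plurisubharmonic functions, so $w\in W^{1,1}_{loc}(\Br)$. Put
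$$s=\frac{e^w}{1+e^w}\in(0,1),\qquad M=(1-s)(\gamma_T)_{\ac}+s(\gamma_{T'})_{\ac}.$$
We claim that almost everywhere
\begin{equation}\label{lse}
(\gamma_{T''})_{\ac}\geq M+s(1-s)\ii\partial w\wedge\dbar w.
\end{equation}
If $p$ and $p'$ are smooth, this holds with equality by direct computation. In general we regularize $p$ and $p'$ by convolution. The regularizations and their first derivatives converge almost everywhere, and their complex Hessians converge almost everywhere to $(\gamma_T)_{\ac}$ and $(\gamma_{T'})_{\ac}$. Fatou's lemma then gives (\ref{lse}).

By the concavity of $\det^{1/k}$, we have $M^k\geq c\,m$. Therefore
$$(\gamma_{T''})_{\ac}^k\geq c\,m+k\,s(1-s)\,M^{k-1}\wedge\ii\partial w\wedge\dbar w.$$
The integral of the left hand side is at most $c$, so the last term vanishes almost everywhere. If $c>0$ then $M$ is positive definite, and if $k=1$ the factor $M^{k-1}$ is absent. In both cases $\partial w=0$ almost everywhere. As $\Br$ is connected, $w$ is constant, and so $T=T'$ on $X$.
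\end{proof}

\noindent{\bf Proof of Theorem A~} The first assertion was proved in Section 4.2. The metrics $\omega_t$ have bounded mass, so they have limits as $t\to0$, and each limit solves (\ref{can}). By Proposition \ref{unique} this equation has only one solution $\eta$. Hence $\omega_t\to\eta$. Neither $\gamma_T$ nor $c$ depends on $\omega$, and so $\eta$ does not depend on $\omega$. \qed


\section{Ricci-flat metrics and the cone conjecture}

\subsection{Proof of Theorem B}

We identify line bundles with their classes, and we may assume that each $N_j$ in (C) is non-zero. In Steps 1 to 3 we take $[\omega]$ to be an ample class.

\medskip
\noindent{\it Step 1.} {\bf Construction of the fibre space}

\medskip
\noindent Choose $t_i\to0$. By (C),
$$\alpha+t_i[\omega]=\sum_ja_{ij}\,g_i^*N_j,\qquad g_i\in\Aut(X),\quad a_{ij}\geq0.$$
There are only finitely many integral nef classes of bounded degree, and the degrees of the non-zero ones are bounded away from zero. In particular the $a_{ij}$ are bounded, and we may assume that $a_{ij}\to a_j$. Let $J=\{j:a_j>0\}$. For $j\in J$ the classes $g_i^*N_j$ have bounded degree, so we may assume that they do not depend on $i$. Replacing $N_j$ by $g_1^*N_j$ and $g_i$ by $g_1^{-1}\circ g_i$, we obtain $g_i^*N_j=N_j$ for $j\in J$, and
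\begin{equation}\label{split}
\alpha+t_i[\omega]=\sum_{j\in J}a_{ij}N_j+g_i^*R_i,\qquad R_i=\sum_{j\notin J}a_{ij}N_j\longrightarrow0.
\end{equation}

If $J$ is empty, then $\delta(\alpha)\leq\delta(\alpha+t_i[\omega])=\delta(R_i)\to0$. So $\alpha$ is rigid, and the theorem holds with $B$ a point.

Otherwise let $f:X\to B$ be the algebraic fibre space defined by the semi-ample bundle $\sum_{j\in J}N_j$, and let $k=\dim B>0$. Each $N_j$ with $j\in J$ is semi-ample and has degree zero on the curves contracted by $f$. Hence $N_j=f^*A_j$ with $A_j$ nef, and $\sum_{j\in J}A_j$ is ample. Put $\beta_i=\sum_{j\in J}a_{ij}A_j$. These classes converge to the ample class $\beta=\sum_{j\in J}a_jA_j$, and
$$\alpha_0=\alpha-f^*\beta=\lim g_i^*R_i$$
is nef. Since $\alpha^n=0$, we have $k<n$. Let $\Br$ be the set of smooth points of $B$ over which $f$ is a submersion, and let $\Xr=f^{-1}(\Br)$.

\medskip
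\noindent{\it Step 2.} {\bf Rigidity on the fibres}

\medskip
\noindent Each $g_i$ preserves the class $\sum_{j\in J}N_j$, and hence the set of curves contracted by $f$. So $f\circ g_i=h_i\circ f$ for an automorphism $h_i$ of $B$. It preserves $\Br$, and it preserves $m=f_*\mu$ because $g_i$ preserves $\mu$. Let $K\subset\Br$ be compact. If $h_i(b)\in K$, then by (\ref{split}) and (\ref{l1}),
$$\delta(\alpha|_{X_b})\leq\delta\big((\alpha+t_i[\omega])|_{X_b}\big)=\delta\big(R_i|_{X_{h_i(b)}}\big)\leq C_K\sum_{j\notin J}a_{ij}.$$
Thus $\alpha|_{X_b}$ is rigid whenever $h_i(b)\in K$ for infinitely many $i$. Every set $h_i^{-1}(K)$ has measure $m(K)$ and $m$ is finite, so the set of such $b$ has measure at least $m(K)$. Letting $K$ exhaust $\Br$, we obtain condition (i) of Theorem A.

\medskip
\noindent{\it Step 3.} {\bf Computation of the volume}

\medskip
\noindent We show that $c_{t_i}\to(\beta^k)$. By (\ref{split}) and the invariance of intersection numbers,
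$$W_{t_i}=R_i^\ell\cdot X_b,\qquad V_{t_i}=\sum_{p=0}^k\binom np(f^*\beta_i)^p\cdot R_i^{n-p}.$$
The term with $p=k$ equals $\binom nk(\beta_i^k)W_{t_i}$. For $p<k$ and large $i$, the corresponding term is bounded by a constant times a sum of monomials
\begin{equation}\label{mono}
a_{ij_1}\cdots a_{ij_{n-p}}\ \big((f^*\beta)^p\cdot N_{j_1}\cdots N_{j_{n-p}}\big),\qquad j_q\notin J.
\end{equation}

Suppose that the intersection number in (\ref{mono}) is not zero. Represent the $N_j$ by smooth semi-positive forms, and $f^*\beta$ by such a form pulled back from $B$. Their product is non-zero at some point $x\in X_b$ with $b\in\Br$. Write each form at $x$ as a sum of terms $\ii e\wedge\bar e$. We find a basis of the holomorphic cotangent space at $x$ which consists of $p$ covectors pulled back from $B$ and one covector from each $N_{j_q}$. The latter span the cotangent space of $X_b$, so $\ell$ of them form a basis of it.

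The product of the corresponding $\ell$ classes $N_{j_q}$ has positive degree on the fibres. Hence the product of the corresponding $\ell$ coefficients $a_{ij_q}$ is $O(W_{t_i})$. The remaining $k-p\geq1$ coefficients tend to zero, so (\ref{mono}) is $o(W_{t_i})$. By (\ref{c}) we conclude that
$$c=(\beta^k)>0.$$
In particular condition (ii) holds.

\medskip
\noindent{\it Step 4.} {\bf Identification of the limit}

\medskip
\noindent By Theorem A, for every K\"ahler form $\omega$ the metrics $\omega_t$ converge to the same current $\eta$. The class $\beta$ contains a positive current $\omega_B$ with bounded potentials which is smooth on $\Br$ and solves (\ref{base}) there (cf. \cite{ST, EGZ, To2}). Let $S_0$ be any closed positive current in the nef class $\alpha_0$, and let $T=f^*\omega_B+S_0$. Then $\gamma_T\geq\omega_B$ by maximality, and so
$$(\gamma_T)_{\ac}^k\geq\omega_B^k=c\,m.$$
By Proposition \ref{unique}, $T=\eta$. Thus $S_0=\eta-f^*\omega_B$ is the only positive current in $\alpha_0$, and Theorem B is proved. \qed

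\subsection{An application and the remaining cases}

The cone conjecture is sometimes known for the fibres when it is not known for $X$. This gives unconditional results such as the following.

\begin{corollary}
Let $f:X\to B$ be an algebraic fibre space from a projective Calabi-Yau manifold onto a curve. Suppose that the smooth fibres are irreducible hyperk\"ahler manifolds with $b_2\geq6$. Let $\alpha\in N^1(X)_{\mathbf R}$ be a nef class whose restriction to the smooth fibres is neither big nor proportional to a rational class. Then the Ricci-flat metrics in $\alpha+t[\omega]$ converge to a current independent of $\omega$.
\end{corollary}

\begin{proof}
By Amerik and Verbitsky \cite{AV}, each smooth fibre satisfies (C) with nef line bundles $N_j$ in place of semi-ample ones. This is enough to obtain (\ref{split}) for $\alpha|_{X_b}$. If $J$ contained an index $j$, then $\alpha|_{X_b}-a_jN_j$ would be nef. The Beauville-Bogomolov form is Lorentzian on $H^{1,1}(X_b,\mathbf R)$, nef classes lie in its closed positive cone, and $\alpha|_{X_b}$ is isotropic. So $\alpha|_{X_b}$ would be proportional to $N_j$, contrary to the assumption. Hence $J$ is empty and $\alpha|_{X_b}$ is rigid. Now apply Theorem A with $k=1$.
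\end{proof}

Two cases of Tosatti's question are left open by our results. For real divisor classes, it would suffice to prove without (C) that every nef class of volume zero which is not rigid admits a fibration satisfying (i) and (ii). For transcendental classes such a fibration need not exist. On the K3 surfaces of Koike and Uehara \cite{KU}, a one-parameter family of Levi-flat hypersurfaces with dense leaves gives rise to many positive currents in a single nef class. To treat such classes by the present method, one would need a version of Section 4 for fibrations over a real base.


\end{document}
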